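# Standard Errors for One Treated Unit under Unknown Cross-Sectional and Serial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference with one treated unit has relied on either comparable units or comparable periods. We show that it is possible with neither. Let the control outcomes be a fixed low-rank matrix plus Gaussian errors with covariance $\Sigma_{ij}\Omega_{ts}$, where both matrices are unknown and unstructured. For the ridge synthetic control estimator, multiply the in-sample unit-placebo and time-placebo variances and divide by the marginal variance. The result estimates the variance of the estimator, including the part due to fitted weights, and the t-statistic is approximately standard normal. Our finite-sample error bound does not involve $N$, $T$, condition numbers, or the strength of the factors. It depends on the number of factors, the leverage of the treated cell, and two effective dimensions that can be checked from the data. Unit roots and strong spatial dependence are allowed, and the variance is estimated at the optimal rate.

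## 1 Introduction

This paper concerns inference when a panel contains one treated observation. There are $N$ units and $T$ periods, with potential outcomes $(Y_{it}(0),Y_{it}(1))$ and no interference. Only unit $N$ in period $T$ is treated; Section 5 covers treated blocks. The estimand is $\tau=Y_{NT}(1)-Y_{NT}(0)$, and the estimator is $\hat\tau=Y_{NT}(1)-\hat Y_{NT}(0)$ for an imputed value $\hat Y_{NT}(0)$. We ask three questions. (i) Can the variance of $\hat\tau-\tau$ be estimated when the treated unit is unlike the other units and the treated period is unlike the other periods? (ii) Can the estimate account for fitted weights and unobserved factors? (iii) Can the data show when the resulting interval is reliable?

Almeida, Athey, Imbens, Lestant and Olaizola (2025) compare the three standard variance estimators. The Unit Placebo (UP) estimator averages squared residuals in the treated period, the Time Placebo (TP) estimator averages them for the treated unit, and the Marginal (M) estimator averages them over the panel. They argue that one should condition on both the unit and the period, and propose a multiplicative model for that conditional variance. Their theory takes units and periods to be exchangeable and sets estimation error aside.

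Other methods restrict at least one dimension of the panel (see the survey by Alvarez, Ferman and Wüthrich, 2026). Cross-sectional methods allow any serial dependence, but need the treated unit's errors to be distributed like those of the controls, possibly after a modeled rescaling (Conley and Taber, 2011; Ferman and Pinto, 2019; Arkhangelsky et al., 2021; Liu and Xu, 2026). Time-series methods allow any cross-sectional dependence, but need stationarity or a model for the post-treatment error (Chernozhukov, Wüthrich and Zhu, 2021; Cattaneo, Feng and Titiunik, 2021). Ferman (2023) argues that strong assumptions in at least one dimension are needed. Shen, Ding, Sekhon and Yu (2023) show that horizontal and vertical regressions can give the same point estimate while their intervals disagree.

Our first contribution is to show that a restriction on how the two dimensions combine, namely separability, can replace these restrictions on either one. The variance estimator is

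$$\hat\sigma^2=\frac{\mathrm{UP}\times\mathrm{TP}}{\mathrm M},$$

computed from in-sample ridge residuals. It needs no bandwidth, distance between units, number of factors, or estimate of either covariance matrix. Each of its three components is biased by overfitting and by dependence, and we prove that the biases cancel (Theorem 1). Our second contribution is an observable check that makes the guarantee uniform over all pairs of covariance matrices (Theorem 2).

Table 1 illustrates the formula in the simplest case.

**Table 1: Limiting coverage of nominal 95% intervals**

| Relative variance of treated unit | Relative variance of treated period | M | UP | TP | UP×TP/M |
|---|---|---|---|---|---|
| 4 | 1 | 0.67 | 0.67 | 0.95 | 0.95 |
| 1 | 2 | 0.83 | 0.95 | 0.83 | 0.95 |
| 4 | 2 | 0.51 | 0.67 | 0.83 | 0.95 |

*Note: Values follow from Proposition 1 with Gaussian errors. Variances are relative to the control average.*

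Separable covariances have been used for imputation by Allen and Tibshirani (2010) and for Bayesian policy evaluation by Ben-Michael et al. (2023). The closest mathematical work is Atanasov, Zavatone-Veth and Pehlevan (2024). They derive the limiting risk of ridge regression with separable Gaussian data, including the inflation factor $\varrho^2$ below, and a corrected cross-validation formula. Their correction takes the covariance across samples as an input, whereas ours does not. The fixed-point equation in Section 3.2 is standard (Couillet and Hachem, 2014). Dimension-free ridge theory for independent samples is due to Cheng and Montanari (2024), and our use of Gaussian integration by parts for normal approximation follows Bellec and Zhang (2023). To our knowledge, the studentization and its dimension-free theory are new.

## 2 A Common Framework: combining the placebo variances

### 2.1 Set Up

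Let $Y$ be the $N\times T$ matrix of control potential outcomes, partitioned as

$$Y=\begin{pmatrix}X&\mathbf c\\ \mathbf r^\top&Y_{NT}(0)\end{pmatrix}.$$

Here $X$ is the control block, $\mathbf r$ is the treated unit's history, and $\mathbf c$ holds the controls in the treated period.

**Assumption 1** (Factor Mean and Separable Errors). *$Y=\mu+\varepsilon$ with $\varepsilon=\Sigma^{1/2}Z\Omega^{1/2}$. The matrix $\mu$ is fixed and has rank $R\ge0$, the matrices $\Sigma$ and $\Omega$ are positive definite, and $Z$ has independent standard normal entries.*

None of $\mu$, $R$, $\Sigma$ and $\Omega$ is known. They may be random if they are independent of $Z$, in which case our statements are conditional on them. The treated cell may be selected on all of them.

Diagonal $\Sigma$ and $\Omega$ give the multiplicative model of Almeida et al. with Gaussian errors. Their general exchangeability assumption neither implies nor is implied by Assumption 1. Some restriction like separability is needed: a second Kronecker term could change the variance of the missing cell and leave everything observed unchanged.

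### 2.2 A Stylized Case

Suppose first that $\mu=0$ and $\hat Y_{NT}(0)=0$, so the target variance is $\Sigma_{NN}\Omega_{TT}$. Let UP, TP and M be the mean squares of $\mathbf c$, $\mathbf r$ and $X$. Let $\bar\Sigma$ be the average diagonal entry of the control block $\Sigma_0$ of $\Sigma$, and let $n_\Sigma=(\operatorname{tr}\Sigma_0)^2/\operatorname{tr}\Sigma_0^2$. Define $\bar\Omega$ and $n_\Omega$ likewise.

**Proposition 1** (Product Formula). *Let the entries of $Z$ be independent with mean zero, variance one and bounded fourth moments. If $n_\Sigma,n_\Omega\to\infty$, then*

$$\frac{\mathrm{UP}}{\bar\Sigma\,\Omega_{TT}},\qquad \frac{\mathrm{TP}}{\Sigma_{NN}\,\bar\Omega},\qquad \frac{\mathrm M}{\bar\Sigma\,\bar\Omega},\qquad \frac{\mathrm{UP}\times\mathrm{TP}/\mathrm M}{\Sigma_{NN}\Omega_{TT}}$$

*all equal $1+O_p(n_\Sigma^{-1/2}+n_\Omega^{-1/2})$.*

All proofs are in the Appendix. This is the familiar formula for a cell of a contingency table under independence. It does not yet solve the problem. Random walk errors have bounded $n_\Omega$, the mean is not zero in applications, and fitted weights are correlated with the errors that they multiply.

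## 3 A New Variance Estimator: Product Variance

### 3.1 The Estimator

Fix a penalty $\lambda>0$. For any matrix $A$, define

$$P_A=\lambda(\lambda I+AA^\top)^{-1},\qquad Q_A=\lambda(\lambda I+A^\top A)^{-1},\qquad K_A=P_AA=AQ_A .$$

The ridge synthetic control estimator is

$$\hat Y_{NT}(0)=\mathbf r^\top X^\top(\lambda I+XX^\top)^{-1}\mathbf c .$$

It comes from regressing $\mathbf r$ on the control units or, equivalently, regressing $\mathbf c$ on the earlier periods (Shen et al., 2023). The residuals from these two regressions are $Q_X\mathbf r$ and $P_X\mathbf c$. The same smoother applied to the control block leaves the residuals $K_X$. We propose

$$\hat\sigma^2=\frac{\|Q_X\mathbf r\|^2\,\|P_X\mathbf c\|^2}{\|K_X\|_F^2}\qquad\qquad\textbf{(Product).}$$

This is $\mathrm{UP}\times\mathrm{TP}/\mathrm M$ for these residuals, with no degrees-of-freedom correction. We also use

$$\hat D=\operatorname{tr}(I-P_X),\qquad \hat d=\operatorname{tr}P_X(I-P_X)=\|K_X\|_F^2/\lambda .$$

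Roughly, $\hat D$ counts the singular values of $X$ above $\sqrt\lambda$, and $\hat d$ counts those comparable to $\sqrt\lambda$.

### 3.2 Formalization

Let $f_\Sigma(x)=\operatorname{tr}\{x\Sigma(I+x\Sigma)^{-1}\}$, and define $f_\Omega$ likewise. There are unique $a,b,D>0$ with

$$f_\Sigma(a)=f_\Omega(b)=\lambda ab=D .$$

Indeed, $D/\{f_\Sigma^{-1}(D)f_\Omega^{-1}(D)\}$ decreases strictly from $\infty$ to $0$ on $(0,\min(N,T))$. Define

$$\bar P=(I+a\Sigma)^{-1},\qquad \bar Q=(I+b\Omega)^{-1},$$

$$d_\Sigma=\operatorname{tr}\bar P(I-\bar P),\qquad d_\Omega=\operatorname{tr}\bar Q(I-\bar Q),\qquad \frac1d=\frac1{d_\Sigma}+\frac1{d_\Omega}-\frac1D .$$

Both $d_\Sigma$ and $d_\Omega$ are at most $D$, and $d\le\min(d_\Sigma,d_\Omega)\le2d$. The target variance is

$$\sigma_*^2=\varrho^2\cdot\frac{(\bar P\Sigma\bar P)_{NN}}{\bar P_{NN}^2}\cdot\frac{(\bar Q\Omega\bar Q)_{TT}}{\bar Q_{TT}^2},\qquad \varrho^2=\frac{Dd}{d_\Sigma d_\Omega}=\frac1{1-(1-d_\Sigma/D)(1-d_\Omega/D)} .$$

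The second factor is the residual variance from a population ridge regression of the treated unit's error on the other units' errors. The third is its counterpart over time. The factor $\varrho^2\ge1$ is the cost of estimating the weights.

Let the columns of $U$ and $V$ be bases for the column and row spaces of $\mu$. The leverage of unit $i$ is

$$L_i=\frac{[\bar PU(U^\top\bar PU)^{-1}U^\top\bar P]_{ii}}{[\bar P(I-\bar P)]_{ii}} .$$

The leverage $L'_t$ of period $t$ is defined in the same way from $\bar Q$ and $V$. Both are zero if $R=0$, and neither depends on the strength of the factors. The numerators of the $L_i$ sum to at most $R$, and the denominators sum to $d_\Sigma$. A weighted average of the $dL_i$ is therefore always at most $R$, and the same holds for periods. Our error bound is in terms of

$$\eta=\sqrt{\frac{(1+R+dL_N)(1+R+dL'_T)}{d}} .$$

For a treated cell with typical leverage, $\eta$ is of order $(1+R)/\sqrt d$.

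### 3.3 Main Results

**Theorem 1** (Normality and Variance Estimation). *Suppose that Assumption 1 holds and $D\le\kappa d$. There is a standard normal variable $\zeta$ such that, for every $m\ge1$,*

$$\left\|\min\left\{1,\ \Big|\frac{\hat\tau-\tau}{\sigma_*}-\zeta\Big|+\Big|\frac{\hat\sigma}{\sigma_*}-1\Big|+\Big|\frac{\hat d}{d}-1\Big|+\Big|\frac{\hat D}{D}-1\Big|\right\}\right\|_{L^m}\le C\eta ,$$

*where $C$ depends only on $m$ and $\kappa$. Consequently, for every $\delta\in(0,1)$,*

$$\sup_x\Big|\Pr\Big(\frac{\hat\tau-\tau}{\hat\sigma}\le x\Big)-\Phi(x)\Big|\le C'\eta^{1-\delta},$$

*where $C'$ depends only on $\delta$ and $\kappa$.*

The theorem does not require the estimated weights to be consistent or the estimation error to be small. When $\varrho$ is well above one, estimation error is a large share of the variance, and $\hat\sigma$ captures it.

In the Gaussian model of Almeida et al., $\sigma_*^2=\varrho^2\Sigma_{NN}\Omega_{TT}$. If the unit variances have bounded ratios and $D/N\to0$, then $d_\Sigma/D\to1$ and so $\varrho\to1$. With $\eta\to0$, the interval then has the length of their fully conditional oracle.

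Theorem 1 has two requirements on the covariances: $d$ is large, and it is comparable to $D$. Both can be replaced by a check on the data.

**Theorem 2** (Validity for All Covariances). *Suppose that Assumption 1 holds, and let $\ell=1+R+d\max(L_N,L'_T)$. For all $\kappa\ge1$, $d_0\ge1$, $z>0$ and $\delta\in(0,1)$,*

$$\Pr\big(|\hat\tau-\tau|>z\hat\sigma,\ \ \hat d\ge d_0,\ \ \hat D\le\kappa\hat d\big)\le2\Phi(-z)+C\big(\ell/\sqrt{d_0}\big)^{1-\delta},$$

*where $C$ depends only on $\delta$ and $\kappa$.*

Consider a researcher who reports $\hat\tau\pm1.96\,\hat\sigma$ only when the check passes. If $\mu=0$, then $\ell=1$. Her probability of reporting an interval that misses $\tau$ is then at most $0.05+Cd_0^{-(1-\delta)/2}$, for every $N$, $T$, $\lambda$, $\Sigma$ and $\Omega$. With factors, the only additional requirement is that $\ell$ be small relative to $\sqrt{d_0}$. The check does not verify that requirement. Some condition of this kind is needed, because a factor that loads only on the treated cell cannot be distinguished from a treatment effect.

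## 4 Evaluating the Conditions

**Proposition 2** (Primitive Conditions).

*(i) Let $k$ be a positive even integer with $2k<\min(N,T)$. Suppose that the eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ of $\Sigma$ satisfy $k\,\alpha_{k/2}\le A\sum_{j>2k}\alpha_j$, and that those of $\Omega$ do too. Then the penalty with $D=k$ has $d\ge k/(4+8A)$.*

*(ii) Suppose that $\Sigma\succeq I/A$, that the absolute row sums of $\Sigma$ are at most $A$, and that $D\le N/(4A^2)$. Then $dL_N\le14A^2N\max_i[U(U^\top U)^{-1}U^\top]_{ii}$. The same holds for periods.*

Part (i) leaves the largest $k/2-1$ eigenvalues and all eigenvectors unrestricted. For $k\le\min(N,T)/4$, it covers any spectrum $\alpha_j\asymp j^{-\gamma}$ with $\gamma\ge0$. This includes weak dependence ($\gamma=0$) and random walks ($\gamma=2$). Part (ii) shows that, under weak dependence, the usual incoherence condition on the loadings bounds the leverage.

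Taking $k$ proportional to $\min(N,T)$, with $\ell$ bounded, gives $\hat\sigma/\sigma_*=1+O_p(\min(N,T)^{-1/2})$. This rate cannot be improved, even with independent errors.

**Proposition 3** (Lower Bound). *Let $\mu=0$, and let $\Sigma$ and $\Omega$ be identity matrices except that $\Sigma_{NN},\Omega_{TT}\in[1,2]$. Let $\hat v$ be any estimator of $v=\mathbb E(\hat\tau-\tau)^2$ based on the untreated cells. For some member of this family,*

$$\Pr\Big(|\hat v/v-1|\ge\tfrac13\min(N,T)^{-1/2}\Big)\ge0.3 .$$

In practice it is convenient to choose the degrees of freedom instead of the penalty.

**Proposition 4** (Data-Driven Penalty). *Consider a sequence of panels satisfying Assumption 1 and a sequence of numbers $k$. Let $\lambda$ solve $D=k$, and let $\hat\lambda$ solve $\hat D=k$. Suppose that $D/d$ is bounded and $\eta\to0$, at both $\lambda$ and $2\lambda$. Then $(\hat\tau-\tau)/\hat\sigma$, computed with $\hat\lambda$, converges in distribution to a standard normal.*

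## 5 Extending to multiple units, periods and other weights

Assumption 1 is preserved by the map $Y\mapsto AYB^\top$ for fixed matrices of full row rank. Because $\Sigma$ and $\Omega$ are unrestricted, this gives several extensions.

**Block assignment.** Replace the treated units by their average, and the treated periods by their average. The new panel has one treated cell, whose effect is the average effect on the treated. Theorems 1 and 2 apply to this panel, for any block size and any dependence within the block. Under staggered adoption, the same applies to each cohort and horizon, with not-yet-treated units as controls.

**Fixed effects.** Replace the controls by orthonormal contrasts among them, and subtract the control mean from the treated unit. Do the same for periods. This removes additive effects exactly and gives a ridge-augmented difference-in-differences estimator.

**Other weights.** Reserve a set $\mathcal A$ of fewer than $N-1$ pre-treatment periods. Let $w$ be any function of $Y_{\mathcal A}$ with $w_N=1$ and $w^\top Y_{\mathcal A}=0$. For example, $w$ may come from simplex weights adjusted to exact balance. Form a matrix $W$ with last column $w$, whose other columns are a basis for the vectors that are supported on the controls and orthogonal to $Y_{\mathcal A}$. With $B=\Omega_{\mathcal{AA}}^{-1}\Omega_{\mathcal{AA}^c}$,

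$$W^\top Y_{\mathcal A^c}=W^\top(\mu_{\mathcal A^c}-\mu_{\mathcal A}B)+W^\top(\varepsilon_{\mathcal A^c}-\varepsilon_{\mathcal A}B).$$

The matrix $\varepsilon_{\mathcal A^c}-\varepsilon_{\mathcal A}B$ is Gaussian with separable covariance and is independent of $Y_{\mathcal A}$. Conditionally on $Y_{\mathcal A}$, this panel therefore satisfies Assumption 1 with rank at most $R$. Both theorems apply, with $D$, $d$ and the leverages computed for the new panel.

## 6 Conclusion

Under separable Gaussian errors, a researcher need not choose between unit and time placebos. Their product, divided by the marginal variance, gives a standard error that allows unknown dependence and heteroskedasticity in both dimensions. It also accounts for fitted weights and for factors of any strength.

The results have limits. Beyond Proposition 1 they use normality, and the last step of the estimator must be a ridge regression. We have not computed the constants and report no simulations. Since $d\le\min(N,T)/4$, the approximation may be rough in short panels. Non-Gaussian errors and unadjusted simplex weights remain open.

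## Appendix: Proofs

### A.1 Conventions and Tools

Rescale $Y$ so that $\lambda=1$. Then multiply $\Sigma$ and divide $\Omega$ by a common constant so that $a=b=s$, where $s=\sqrt D$. Neither step changes the claims. Write $P,Q,K$ for $P_\varepsilon,Q_\varepsilon,K_\varepsilon$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $e_j$ is a coordinate vector.

In A.2 and A.3 we assume $D\le\kappa d$, so $d$, $d_\Sigma$, $d_\Omega$ and $D$ are all of order $s^2$. We may assume that $s$ exceeds a constant depending on $\kappa$, since otherwise Theorem 1 is trivial. Constants $c,C>0$ depend only on $\kappa$ and, where relevant, on a moment $m$. We write $\xi\lesssim t$ or $\xi=O_*(t)$ if $\|\xi\|_{L^m}\le Ct$ for every $m$.

We use four known facts. In the first two, $z$ is a standard Gaussian vector, $F$ is a Lipschitz function of $z$, $m\ge2$, and $C_m$ is free of the dimension.

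**(F1)** (Pisier, 1986.) If $F$ takes values in a Euclidean space, then $\big\|\,\|F-\mathbb EF\|\,\big\|_{L^m}\le C_m\big\|\,\|\nabla F\|_F\big\|_{L^m}$.

**(F2)** (Meyer's inequality; Nualart, 2006, Proposition 1.5.8.) If $F$ has the same dimension as $z$, then $\|z^\top(F-\mathbb EF)-\operatorname{div}F\|_{L^m}\le C_m\big\|\,\|\nabla F\|_F\big\|_{L^m}$.

**(F3)** (Gordon's inequality; Thrampoulidis et al., 2015.) For compact sets $\mathcal F,\mathcal H$ and independent standard Gaussian vectors $\xi,\xi'$,

$$\Pr\Big(\min_{f\in\mathcal F}\max_{h\in\mathcal H}f^\top Zh<x\Big)\le2\Pr\Big(\min_{f\in\mathcal F}\max_{h\in\mathcal H}\big\{\|h\|\,\xi^\top f+\|f\|\,\xi'^\top h\big\}\le x\Big).$$

**(F4)** If two matrices, padded with zeros, differ by a matrix of rank $k$, then their values of $\operatorname{tr}(I-P_A)$ differ by at most $k$, as do their values of $\|K_A\|_F^2$. This follows from interlacing of singular values, since $x/(1+x)$ and $x/(1+x)^2$ have total variation at most one on $[0,\infty)$.

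For any matrix $A$, define

$$J(A)=\begin{pmatrix}0&A\\-A^\top&0\end{pmatrix},\qquad S_A=(I+J(A))^{-1}=\begin{pmatrix}P_A&-K_A\\K_A^\top&Q_A\end{pmatrix}.$$

Then $S_A^\top S_A=S_AS_A^\top=\operatorname{diag}(P_A,Q_A)$.

### A.2 The Error Matrix

Lemmas A.1–A.3 are invariant under rotations. In proving them we take $\Sigma=\operatorname{diag}(\alpha_j)$ and $\Omega=\operatorname{diag}(\beta_k)$. Let $\Delta=\operatorname{diag}(\Sigma^{-1},\Omega^{-1})$, $J=J(Z)$ and $H=\Delta+J$. Define

$$G=H^{-1}=\Delta^{-1/2}S_\varepsilon\Delta^{-1/2}=\begin{pmatrix}\Gamma&-\Lambda\\\Lambda^\top&\Gamma'\end{pmatrix},\qquad \bar G=(\Delta+sI)^{-1}=\operatorname{diag}(\bar\Gamma,\bar\Gamma').$$

Thus $\Gamma=\Sigma^{1/2}P\Sigma^{1/2}$, $\Lambda=\Sigma^{1/2}K\Omega^{1/2}$ and $\Gamma'=\Omega^{1/2}Q\Omega^{1/2}$. Also $\operatorname{tr}\bar\Gamma=\operatorname{tr}\bar\Gamma'=s$ and $\|\bar G\|\le1/s$. Since $H+H^\top=2\Delta$,

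$$G\Delta G^\top=G^\top\Delta G=\operatorname{diag}(\Gamma,\Gamma').\tag{A.1}$$

The differential is $\mathrm dG=-G\,J(\mathrm dZ)\,G$. In blocks,

$$\mathrm d\Gamma=-\Gamma\,\mathrm dZ\,\Lambda^\top-\Lambda\,\mathrm dZ^\top\Gamma,\qquad \mathrm d\Lambda=\Gamma\,\mathrm dZ\,\Gamma'-\Lambda\,\mathrm dZ^\top\Lambda.\tag{A.2}$$

**Lemma A.1** (Spectral Gap). *There is $\epsilon_0=\epsilon_0(\kappa)\in(0,1)$ such that $\Pr(\sigma_{\min}(H)\le\epsilon_0s)\le Ce^{-cD}$.*

*Proof.* Suppose that $\|H(f,g)\|\le\epsilon_0s$ for a unit vector $(f,g)$. By symmetry it suffices to treat the case $\|f\|^2\ge1/2$. Taking the inner product with $(f,g)$, and reading off the second block, gives

$$f^\top\Sigma^{-1}f+g^\top\Omega^{-1}g\le\epsilon_0s,\qquad \|Z^\top f-\Omega^{-1}g\|\le\epsilon_0s .$$

Let $W=s\bar\Gamma'$. Then $W\preceq I$, $W\preceq s\Omega$ and $\operatorname{tr}W=s^2$. Hence $\|W^{1/2}Z^\top f\|\le s\sqrt{\epsilon_0}+s\epsilon_0\le2s\sqrt{\epsilon_0}$. Normalizing $f$, we obtain

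$$\min_{f\in\mathcal F}\|W^{1/2}Z^\top f\|<3s\sqrt{\epsilon_0},\qquad \mathcal F=\{f:\|f\|=1,\ f^\top\Sigma^{-1}f\le2\epsilon_0s\}.$$

Let $W_1=(I+2\Sigma^{-1}/s)^{-1}$. On $\mathcal F$ we have $f^\top W_1^{-1}f\le1+4\epsilon_0$. Apply (F3) with $\mathcal H$ equal to the image of the unit ball under $W^{1/2}$. The last event has probability at most

$$2\Pr\Big(\|W^{1/2}\xi'\|-\sqrt{1+4\epsilon_0}\,\|W_1^{1/2}\xi\|\le3s\sqrt{\epsilon_0}\Big).$$

With $x_j=s\alpha_j$,

$$\operatorname{tr}W_1=D-\sum_j\frac{x_j}{(1+x_j)(2+x_j)}\le D-\frac{d_\Sigma}2\le s^2\Big(1-\frac1{2\kappa}\Big).$$

Both norms are 1-Lipschitz functions of Gaussian vectors. The first has mean at least $\sqrt{s^2-1}$, and the second has mean at most $s(1-1/(4\kappa))$. For small $\epsilon_0$, Gaussian concentration gives the claim. $\square$

**A cutoff.** Let $\chi=\min\{1,(2\sigma_{\min}(H)/(\epsilon_0s)-1)_+\}$ and $\mathcal E=\{\chi>0\}$. Then $\Pr(\chi<1)\le Ce^{-cD}$ and $\|\nabla\chi\|\le C/s$. The gradient vanishes almost everywhere outside $\{0<\chi<1\}$.

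On $\mathcal E$ we have $\|G\|\le C/s$. By (A.1), $\|\Delta^{1/2}G\|$ and $\|G\Delta^{1/2}\|$ are at most $\|G\|^{1/2}$. Also $\|\Delta^{1/2}G\Delta^{1/2}\|\le1$. Therefore, on $\mathcal E$,

$$\|\bar G^{-1/2}G\bar G^{-1/2}\|\le C .$$

Write $\theta=\operatorname{tr}\Gamma$ and $\theta'=\operatorname{tr}\Gamma'$. It follows that $\Gamma\preceq C\bar\Gamma$, $\theta\le Cs$ and $\|\Gamma\|_F\le C$ on $\mathcal E$, and likewise for $\Gamma'$.

For a fixed vector $x$, write $|x|=\|\bar Gx\|$. We use the identities

$$G-\bar G=G(sI-J)\bar G=\bar G(sI-J)G .$$

The Gaussian vector $\bar G^{1/2}J\bar Gx$ has expected squared norm $s|x|^2$, so $\|\bar G^{1/2}(sI\pm J)\bar Gx\|\lesssim\sqrt s\,|x|$. Hence, for fixed $x$ and $y$,

$$1_{\mathcal E}\|\bar G^{-1/2}(G-\bar G)x\|\lesssim\sqrt s\,|x|,\qquad 1_{\mathcal E}\|Gx\|\lesssim|x|,\qquad 1_{\mathcal E}\,x^\top(G-\bar G)y\lesssim s|x||y|.\tag{A.3}$$

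The first bound uses the first identity, and it implies the second bound. The third follows from the first on writing $G-\bar G=\bar G(sI-J)\bar G+\bar G(sI-J)(G-\bar G)$. The same bounds hold for $G^\top$.

**Lemma A.2** (First-Order Approximation). *For fixed $x$ and $y$:*

*(a) $\chi(\theta-s)\lesssim1/s$ and $\chi(\theta'-s)\lesssim1/s$;*

*(b) $\chi\,x^\top(G-\bar G)y\lesssim|x||y|$;*

*(c) $\chi\,(\operatorname{tr}(I-P)-D)\lesssim1$.*

*Proof.* Let $\bar\theta=\mathbb E[\chi\theta]/\mathbb E\chi$, and define $\bar\theta'$ likewise. On $\mathcal E$, $\|\nabla\theta\|=2\|\Gamma\Lambda\|_F\le C/s$. The term $(\theta-\bar\theta)\nabla\chi$ is bounded and is supported on an event of exponentially small probability. So (F1) gives $\chi(\theta-\bar\theta)\lesssim1/s$, and similarly for $\theta'$.

The $j$th diagonal entry of $HG=I$ reads $\alpha_j^{-1}\Gamma_{jj}+\sum_kZ_{jk}\Lambda_{jk}=1$. Multiply by $\chi$ and integrate by parts, using (A.2):

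$$\mathbb E\chi=\mathbb E\big[\chi\Gamma_{jj}(\alpha_j^{-1}+\theta')\big]-\mathbb E\big[\chi\|\Lambda^\top e_j\|^2\big]+\mathbb E\sum_k\Lambda_{jk}\frac{\partial\chi}{\partial Z_{jk}} .$$

By (A.3) and $|e_j|=\bar\Gamma_{jj}\le1/s$, the last two terms are $O(\bar\Gamma_{jj}/s)$. So is the error from replacing $\theta'$ by $\bar\theta'$. Thus

$$\frac{\mathbb E[\chi\Gamma_{jj}]}{\mathbb E\chi}=\frac{1+O(\bar\Gamma_{jj}/s)}{\alpha_j^{-1}+\bar\theta'} .\tag{A.4}$$

Summing over $j$ gives $\bar\theta\bar\theta'=f_\Sigma(\bar\theta')(1+O(1/D))$. Symmetrically, $\bar\theta\bar\theta'=f_\Omega(\bar\theta)(1+O(1/D))$.

Put $\bar\theta=se^{t}$, $\bar\theta'=se^{t'}$ and $\varphi_\Sigma(t)=\log\{f_\Sigma(se^t)/D\}$, and define $\varphi_\Omega$ likewise. Then

$$t+t'=\varphi_\Sigma(t')+O(1/D)=\varphi_\Omega(t)+O(1/D).$$

Each $\varphi$ is increasing and 1-Lipschitz and vanishes at zero. Its derivative is at least $c$ on $[-1,1]$, because $d_\Sigma,d_\Omega\ge D/\kappa$. If $t$ and $t'$ have the same sign, then $|t|+|t'|\le\min(|t|,|t'|)+O(1/D)$. If they have opposite signs, then $|\varphi_\Sigma(t')|+|\varphi_\Omega(t)|=O(1/D)$. In both cases $t$ and $t'$ are $O(1/D)$, which proves (a).

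Changing the sign of a row or column of $Z$ conjugates $G$ by a sign matrix and leaves $\chi$ unchanged. So $\mathbb E[\chi G]$ is diagonal. By (A.4) and its analogue for $\Gamma'$,

$$\mathbb E[\chi(G-\bar G)_{jj}]=O(\bar G_{jj}^2/s).\tag{A.5}$$

The variable in (b) therefore has mean $O(|x||y|/s)$. Its gradient has norm at most

$$\chi\|G^\top x\|\|Gy\|+\|\nabla\chi\|\,|x^\top(G-\bar G)y|\lesssim|x||y|$$

by (A.3). Now (F1) proves (b).

For (c), note that $\operatorname{tr}(I-P)-D=-\sum_j\alpha_j^{-1}(\Gamma-\bar\Gamma)_{jj}$ and $\sum_j\alpha_j^{-1}\bar\Gamma_{jj}^2=d_\Sigma/s$. By (A.5), the variable in (c) has mean $O(1)$. By (A.1), on $\mathcal E$,

$$\|\nabla\operatorname{tr}P\|=2\|\Gamma\Sigma^{-1}\Lambda\|_F\le2\|\Gamma\Sigma^{-1/2}\|_F\|\Sigma^{-1/2}\Lambda\|\le2\sqrt{\theta\|G\|}\le C .$$

By (A.3), the gradient term involving $\nabla\chi$ is $O_*(s)1\{\chi<1\}\lesssim1$. Apply (F1). $\square$

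For fixed vectors $u\in\mathbb R^N$ and $v\in\mathbb R^T$, write

$$p_u=u^\top\bar P(I-\bar P)u,\qquad q_v=v^\top\bar Q(I-\bar Q)v,\qquad \tilde u=\Sigma^{-1/2}u,\qquad \tilde v=\Omega^{-1/2}v .$$

Then $|(\tilde u,0)|^2=p_u/s$ and $|(0,\tilde v)|^2=q_v/s$. Lemma A.2(b) gives

$$\chi\,u_1^\top(P-\bar P)u_2\lesssim\sqrt{p_{u_1}p_{u_2}}/s,\qquad \chi\,u^\top Kv\lesssim\sqrt{p_uq_v}/s,\tag{A.6}$$

and the analogous bound for $Q$. Let $\omega=\varrho/s=\sqrt{d/(d_\Sigma d_\Omega)}$, which is of order $1/s$ because $1\le\varrho^2\le\kappa$.

**Lemma A.3** (Gaussian Approximation). *For fixed nonzero $u$ and $v$, there is a standard normal $\zeta$ such that*

$$\chi\,u^\top Kv=\omega\sqrt{p_uq_v}\,\{\zeta+O_*(1/s)\},\qquad \chi\|K\|_F=\sqrt d\,\{1+O_*(1/s)\},$$

$$\chi\|K^\top u\|=\omega\sqrt{p_ud_\Omega}\,\{1+O_*(1/s)\},\qquad \chi\|Kv\|=\omega\sqrt{d_\Sigma q_v}\,\{1+O_*(1/s)\}.$$

*Proof. Step 1: normality.* Scale $u$ and $v$ so that $p_u=q_v=s$. Then $h=\bar\Gamma'\tilde v$ is a unit vector. Let

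$$(f,g)=G(\tilde u,0)=(\Gamma\tilde u,\Lambda^\top\tilde u),\qquad z=Zh .$$

The second block of $H(f,g)=(\tilde u,0)$ says $\Omega^{-1}g=Z^\top f$. Since $\tilde v=(\Omega^{-1}+sI)h$,

$$u^\top Kv=g^\top\tilde v=z^\top f+s\,h^\top g .$$

Write $Z=Z_\perp+zh^\top$, where $z$ is standard Gaussian and independent of $Z_\perp$. By (A.2),

$$\nabla_zf=-(h^\top g)\,\Gamma-\Lambda hf^\top .$$

By (A.3), $1_{\mathcal E}\|(f,g)\|\lesssim1$. By Lemma A.2(b), $\chi\,h^\top g\lesssim\|\bar\Gamma'h\|\le1/s$. So $F=\chi f$ satisfies $\|\nabla_zF\|_F\lesssim1/s$. Moreover, by Lemma A.2(a),

$$z^\top F-\operatorname{div}_zF-\chi\,u^\top Kv=\chi(\theta-s)h^\top g+\chi f^\top\Lambda h-f^\top\nabla_z\chi\lesssim1/s .$$

Let $\bar F=\mathbb E[F\mid Z_\perp]$. Applying (F2) conditionally on $Z_\perp$ gives

$$\chi\,u^\top Kv=z^\top\bar F+O_*(1/s)=\|\bar F\|\,\zeta+O_*(1/s),$$

where $\zeta$ is standard normal. By (F1), $\|F-\bar F\|\lesssim1/s$. As a function of all of $Z$, $\|F\|$ has gradient of norm at most $(\chi\|G\|+\|\nabla\chi\|)\|(f,g)\|\lesssim1/s$. Thus $\|F\|=\varrho_u+O_*(1/s)$, where $\varrho_u=\mathbb E\|F\|\le C$. We conclude that

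$$\chi\,u^\top Kv=\varrho_u\zeta+O_*(1/s).$$

*Step 2: the scale factorizes.* The number $\varrho_u$ does not depend on $v$, and $\|\chi\,u^\top Kv\|_{L^2}=\varrho_u+O(1/s)$. The transposed argument shows that this norm is also within $O(1/s)$ of a number that does not depend on $u$. Hence there is a single $\varrho_0\le C$ with $\varrho_u=\varrho_0+O(1/s)$ for all normalized $u$. Undoing the normalization, uniformly in $u$ and $v$,

$$\mathbb E[\chi^2(u^\top Kv)^2]=\{\varrho_0^2+O(1/s)\}\frac{p_uq_v}{D},\qquad \mathbb E[\chi^2\|\Gamma\tilde u\|^2]=\{\varrho_0^2+O(1/s)\}\frac{p_u}{s}.\tag{A.7}$$

The trace of the upper block of (A.1) is

$$\theta=\sum_j\|\Gamma\Sigma^{-1/2}e_j\|^2+\sum_{j,k}\alpha_jK_{jk}^2 .$$

Multiply by $\chi^2$ and take expectations. Use $\sum_jp_{e_j}=d_\Sigma$, $\sum_kq_{e_k}=d_\Omega$ and $\sum_j\alpha_jp_{e_j}=(D-d_\Sigma)/s$ to get

$$s+O(1/s)=\{\varrho_0^2+O(1/s)\}\,\frac{d_\Sigma+d_\Omega-d_\Sigma d_\Omega/D}{s}=\{\varrho_0^2+O(1/s)\}\,\frac{s}{\varrho^2}.$$

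So $\varrho_0=\varrho+O(1/s)$, which proves the first claim.

*Step 3: the three norms.* Summing the first equation of (A.7) over coordinate vectors shows that the three norms have the stated root mean squares, up to a factor $1+O(1/s)$. It remains to prove concentration.

With $p_u=s$, the norm $\|K^\top u\|=\|\Omega^{-1/2}g\|$ has root mean square of order $\sqrt s$. The gradient of $\chi\|K^\top u\|$ has norm at most

$$\chi\|\Delta^{1/2}G\|\,\|(f,g)\|+\|\nabla\chi\|\,\|\bar G^{-1/2}(G-\bar G)(\tilde u,0)\|\lesssim s^{-1/2}$$

by (A.3). So (F1) gives relative fluctuations $O_*(1/s)$. The norm $\|Kv\|$ is symmetric.

Finally, on $\mathcal E$, $\|\mathrm dK\|_F\le\|\Delta^{1/2}G\|\,\|J(\mathrm dZ)\|_F\,\|G\Delta^{1/2}\|\le(C/s)\|\mathrm dZ\|_F$. By (A.3), $1_{\mathcal E}\|K\|_F^2=\sum_j1_{\mathcal E}\|K^\top e_j\|^2\lesssim d_\Sigma\le s^2$. So $\chi\|K\|_F$ has gradient $O_*(1)$, and (F1) completes the proof. $\square$

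### A.3 Proof of Theorem 1

We return to the original coordinates and write $p_N=p_{e_N}$ and $q_T=q_{e_T}$. Note that $p_N\le\bar P_{NN}$, $q_T\le\bar Q_{TT}$, $(1+R)/s\le\eta$, and

$$\sigma_*=\frac{\omega\sqrt{p_Nq_T}}{\bar P_{NN}\bar Q_{TT}} .$$

Below, $\Xi$ denotes a nonnegative variable with $\Xi\lesssim1$ that may change from line to line. We argue on the event that $\chi=1$ and that $\Xi\eta\le1/2$ for each of the finitely many $\Xi$ that we use. This suffices, because off that event the truncated error in the theorem is at most $1\{\chi<1\}+2\eta\sum\Xi\lesssim\eta$. Write $x\simeq y$ for $|x/y-1|\le\Xi\eta$.

*Step 1: adding the factors.* If $R=0$, then (A.8) below follows directly from Lemma A.3 and (A.6). Otherwise, let

$$U_1=U(U^\top PU)^{-1/2},\qquad V_1=V(V^\top QV)^{-1/2},\qquad \mathcal U=\operatorname{diag}(U_1,V_1).$$

Write $\mu=U_1C_0V_1^\top$ with $C_0$ invertible, so that $J(\mu)=\mathcal UJ(C_0)\mathcal U^\top$. By the Woodbury formula,

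$$S_Y=S_\varepsilon-S_\varepsilon\mathcal U\,\Theta\,\mathcal U^\top S_\varepsilon,\qquad \Theta=\big(J(C_0)^{-1}+\mathcal U^\top S_\varepsilon\mathcal U\big)^{-1}.$$

The matrix being inverted has symmetric part $I$. Hence $\|\Theta\|\le1$ for every $C_0$, which is why the strength of the factors does not matter. Also $\|S_\varepsilon\mathcal U\|=\|\mathcal U^\top S_\varepsilon\|=1$. Define

$$m_1^2=\|U_1^\top Pe_N\|^2+\|V_1^\top K^\top e_N\|^2,\qquad m_2^2=\|V_1^\top Qe_T\|^2+\|U_1^\top Ke_T\|^2 .$$

Then

$$|(K_Y-K)_{NT}|\le m_1m_2,\qquad |(P_Y-P)_{NN}|\le m_1^2,\qquad \|(K_Y-K)^\top e_N\|\le m_1,$$

with the analogous bounds for the treated period.

Choose the bases so that $U^\top\bar PU=V^\top\bar QV=I$. Their columns then satisfy $p_u\le1$ and $q_v\le1$, and $\|U^\top\bar Pe_N\|^2=L_Np_N$. Applying (A.6) entry by entry gives

$$\|U^\top PU-I\|+\|V^\top QV-I\|\le\Xi R/s\le\Xi\eta,$$

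$$\|U^\top(P-\bar P)e_N\|+\|V^\top K^\top e_N\|\le\Xi\sqrt{Rp_N}/s .$$

Thus $m_1\le\Xi\sqrt{p_N(L_N+R/d)}$, and likewise $m_2\le\Xi\sqrt{q_T(L'_T+R/d)}$. In particular,

$$m_1\le\Xi\eta\sqrt{p_N},\qquad m_2\le\Xi\eta\sqrt{q_T},\qquad m_1m_2\le\Xi\eta\,\omega\sqrt{p_Nq_T}.$$

Combining these bounds with Lemma A.3 and (A.6),

$$\begin{gathered}\Big|\frac{(K_Y)_{NT}}{\omega\sqrt{p_Nq_T}}-\zeta\Big|\le\Xi\eta,\qquad (P_Y)_{NN}\simeq\bar P_{NN},\qquad (Q_Y)_{TT}\simeq\bar Q_{TT},\\ \|K_Y^\top e_N\|\simeq\omega\sqrt{p_Nd_\Omega},\qquad \|K_Ye_T\|\simeq\omega\sqrt{d_\Sigma q_T}.\end{gathered}\tag{A.8}$$

*Step 2: removing the treated row and column.* Let

$$\hat e=\hat\tau-\tau=Y_{NT}(0)-\mathbf r^\top K_X^\top\mathbf c,\qquad A=1+\mathbf r^\top Q_X\mathbf r,\qquad B=1+\mathbf c^\top P_X\mathbf c .$$

The Schur complement of $I+J(X)$ in $I+J(Y)$ is $\begin{pmatrix}A&\hat e\\-\hat e&B\end{pmatrix}$. With $\Pi=AB+\hat e^2$, block inversion gives

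$$(P_Y)_{NN}=B/\Pi,\qquad (Q_Y)_{TT}=A/\Pi,\qquad (K_Y)_{NT}=\hat e/\Pi,$$

$$K_Y^\top e_N=(P_Y)_{NN}\begin{pmatrix}Q_X\mathbf r\\0\end{pmatrix}+(K_Y)_{NT}\begin{pmatrix}-K_X^\top\mathbf c\\1\end{pmatrix}.$$

By (A.8), $|(K_Y)_{NT}|\le\Xi\sqrt{p_Nq_T}/s$. Hence

$$1/\Pi=(P_Y)_{NN}(Q_Y)_{TT}+(K_Y)_{NT}^2\simeq\bar P_{NN}\bar Q_{TT},$$

and so $|\hat e/\sigma_*-\zeta|\le\Xi\eta$.

Since $K_XK_X^\top\preceq P_X$, the vector $(-K_X^\top\mathbf c,1)$ has squared norm at most $B\le1/(Q_Y)_{TT}$. The second term of $K_Y^\top e_N$ therefore has norm at most $\Xi\sqrt{p_N}/s$. This gives the first of the following relations, and the second is symmetric:

$$\|Q_X\mathbf r\|\simeq\frac{\omega\sqrt{p_Nd_\Omega}}{\bar P_{NN}},\qquad \|P_X\mathbf c\|\simeq\frac{\omega\sqrt{d_\Sigma q_T}}{\bar Q_{TT}} .$$

After padding, $X$ differs from $\varepsilon$ by a matrix of rank at most $R+2$. By (F4), Lemma A.2(c) and Lemma A.3,

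$$|\hat D-D|\le\Xi(1+R),\qquad \hat d=\|K_X\|_F^2\simeq d=\omega^2d_\Sigma d_\Omega .\tag{A.9}$$

Substituting the three norms into $\hat\sigma$ gives $\hat\sigma\simeq\sigma_*$. This proves the first claim.

For the second claim we may assume that $\eta$ is small. By Markov's inequality with $m=2/\delta$, outside an event of probability $C\eta$ the error in the first claim is at most $\eta^{1-\delta/2}$ and $|\zeta|\le\eta^{-\delta/2}$. In that case $|\hat e/\hat\sigma-\zeta|\le C\eta^{1-\delta}$. The claim follows because the normal density is bounded. $\square$

### A.4 Proof of Theorem 2

We no longer assume that $D\le\kappa d$. The next lemma removes that condition by enlarging the panel.

**Lemma A.4** (Degrees of Freedom). *For all $\Sigma$ and $\Omega$, every $\epsilon\in(0,1)$, and every integer $k\ge\max(1,\epsilon D)$,*

$$\Pr\big(|\operatorname{tr}(I-P)-D|>6k\big)\le C_\epsilon/k .$$

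*Proof.* Let $s_1^2=D+k$. By concavity, $D\le f_\Sigma(s_1)\le Ds_1/s\le D+k/2$. So there is an $\alpha>0$ with

$$2k\,\frac{s_1\alpha}{1+s_1\alpha}=D+k-f_\Sigma(s_1),\qquad \frac{s_1\alpha}{1+s_1\alpha}\in[1/4,1/2].$$

Enlarge $\Sigma$ to $\operatorname{diag}(\Sigma,\alpha I_{2k})$, and enlarge $\Omega$ in the same way. The enlarged model has $a=b=s_1$ and degrees of freedom $D+k\le(1+1/\epsilon)k$. Its values of $d_\Sigma$ and $d_\Omega$ are at least $3k/8$.

Lemmas A.1 and A.2(c) therefore apply to it, with a $\kappa$ that depends only on $\epsilon$. Its value of $\operatorname{tr}(I-P)$ is within $k$ of $D+k$, except with probability $C_\epsilon/k$. The enlarged matrix contains $\varepsilon$ and has $4k$ additional rows and columns in total, so (F4) gives the claim. $\square$

Let a subscript 2 denote quantities at penalty 2. Then $D_2\le D$, so $a_2,b_2\le s$. By concavity, $2a_2b_2=f_\Omega(b_2)\ge Db_2/s$, which gives $a_2\ge s/2$. Hence

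$$D-D_2\le f_\Sigma(s)-f_\Sigma(s/2)\le d_\Sigma .$$

By symmetry the same bound holds with $d_\Omega$, so $D-D_2\le2d$. In the sample, $\hat d\le2(\hat D-\hat D_2)$, because

$$\frac{x}{(1+x)^2}\le2\Big(\frac x{1+x}-\frac x{2+x}\Big).$$

Set $\epsilon=1/(288\kappa)$, $n=D+d_0$ and $k=\lceil\epsilon n\rceil$. We may assume $R+3\le\epsilon d_0$, since otherwise $\ell/\sqrt{d_0}\ge\epsilon/3$ and the theorem is trivial. Apply Lemma A.4 at both penalties, together with (F4). Outside an event of probability $C/d_0$, both $|\hat D-D|$ and $|\hat D_2-D_2|$ are at most $6k+R+2\le9\epsilon n$. In that case

$$\hat d\le4d+36\epsilon n=4d+\frac n{8\kappa} .$$

If the check also passes, then $2\kappa\hat d\ge\hat D+d_0\ge n/2$. Together these inequalities imply $d\ge n/(32\kappa)$.

There are now two cases, determined by the population. If $d<n/(32\kappa)$, the check passes with probability at most $C/d_0$. Otherwise $D\le32\kappa d$ and $\eta\le\ell/\sqrt d\le C\ell/\sqrt{d_0}$, and Theorem 1 applies. $\square$

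### A.5 Proofs of the Propositions

**Proof of Proposition 1.** Each sum of squares is a quadratic form in $\operatorname{vec}(Z)$. Its mean is the trace of the covariance matrix of the entries being summed. Its variance is at most a constant times the squared Frobenius norm of that matrix. The three covariance matrices are $\Omega_{TT}\Sigma_0$, $\Sigma_{NN}\Omega_0$ and $\Sigma_0\otimes\Omega_0$. The relative variances are therefore $O(1/n_\Sigma)$, $O(1/n_\Omega)$ and $O(1/(n_\Sigma n_\Omega))$. Apply Chebyshev's inequality. $\square$

**Proof of Proposition 2.** Here we use the original scaling of $\Sigma$.

(i) Let $x_j=a\alpha_j$, so that $\sum_jx_j/(1+x_j)=k$. Then $x_{2k+1}<1$, and so $\sum_{j>2k}x_j\le2k$. The hypothesis gives $x_{k/2}\le2A$. Since $\sum_{j\ge k/2}x_j/(1+x_j)\ge k/2$, we obtain $d_\Sigma\ge k/(2+4A)$. The same holds for $d_\Omega$, and $d\ge\min(d_\Sigma,d_\Omega)/2$.

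(ii) The eigenvalues of $\Sigma$ lie in $[1/A,A]$. So $f_\Sigma(a)=D$ gives $D/(AN)\le a\le2AD/N\le1/(2A)$. The Neumann series for $\bar P$ gives $\|\bar Pe_N\|_1\le2$, and also $\bar P\succeq\frac23I$. Take $U$ orthonormal. The numerator of $L_N$ is at most $6\max_i[UU^\top]_{ii}$. The denominator is at least $4a/(9A)\ge4D/(9A^2N)$. Since $d\le D$, the claim follows. $\square$

**Proof of Proposition 3.** By symmetry let $T\le N$. Set $\Omega_{TT}=1$, and compare $\Sigma_{NN}=1$ with $\Sigma_{NN}=1+T^{-1/2}$. The error $\hat\tau-\tau$ is linear in the treated row, so the two values of $v$ have ratio $1+T^{-1/2}$. The two events $\{|\hat v/v-1|<T^{-1/2}/3\}$ are then disjoint.

The two laws of the untreated cells differ only in $\mathbf r$. Their Kullback–Leibler divergence is at most $1/4$, so their total variation distance is at most $0.36$ by Pinsker's inequality. One of the two events therefore has probability at most $0.68$ under its own parameter. $\square$

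**Proof of Proposition 4.** Scale so that $\lambda=1$, and write $\gamma=\hat\lambda$. The derivative of $\hat D$ with respect to the log penalty is $-\hat d$. On $[1/2,2]$, $\hat d$ stays within a factor of two of its value at 1. By (A.9),

$$\gamma-1=O_p\big((1+R)/d\big)=o_p(d^{-1/2}).$$

Changing the penalty from 1 to $\gamma\in[1/2,2]$ multiplies each of the three norms in $\hat\sigma$ by a factor between $1/2$ and $2$ that equals $1+O(|\gamma-1|)$.

Let $t_j$ be the singular values of $X$, and let $r_j$ and $c_j$ be the coordinates of $\mathbf r$ and $\mathbf c$ in the singular bases. Write $\hat e_\gamma$ for the error at penalty $\gamma$. Direct calculation gives

$$\hat e_\gamma-\hat e_1-(\gamma-1)(\hat e_2-\hat e_1)=(\gamma-1)(2-\gamma)\sum_j\frac{t_jr_jc_j}{(\gamma+t_j^2)(2+t_j^2)(1+t_j^2)} .$$

By the Cauchy–Schwarz inequality, the sum is at most $\|Q_X\mathbf r\|\|P_X\mathbf c\|=\hat\sigma\sqrt{\hat d}$ in absolute value, all evaluated at penalty 1. By Theorem 1, $\hat e_1$ and $\hat e_2$ are $O_p(\hat\sigma)$. Hence $\hat e_\gamma-\hat e_1=o_p(\hat\sigma)$, and the result follows from Theorem 1 at penalty 1. $\square$
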